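\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short proof of the sharp lower bound\\ for matchings in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lelarge proved that the Bethe approximation gives a lower bound on the weighted number of matchings of each size in a bipartite graph, and that a sequence of $2$-lifts attains it asymptotically. We give a short elementary proof of both statements. Switching two random matchings along one path expresses the difference between the gradients of the true entropy and of the Bethe entropy. This difference is non-negative, and it is small when the graph has few disjoint cycles. One integration then gives the lower bound and its sharpness together. No graph limits, message passing or multivariate stable polynomials are used.
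\end{abstract}

\section{Introduction}

The permanent of an $n\times n$ matrix $A=(a_{i,j})$ is
$\per(A)=\sum_{\sigma}\prod_{i}a_{i,\sigma(i)}$, where $\sigma$ runs over the permutations of $\{1,\dots,n\}$. Gurvits derived the following bound from an inequality of Schrijver.

\begin{theorem}[Schrijver \cite{sch}, Gurvits \cite{gur}]\label{th:sg}
If $A$ is non-negative and $(x_{i,j})$ is doubly stochastic, then
\[
\ln\per(A)\ \geq\ \sum_{i,j}\Big(x_{i,j}\ln\frac{a_{i,j}}{x_{i,j}}+(1-x_{i,j})\ln(1-x_{i,j})\Big).
\]
\end{theorem}

For regular bipartite graphs, Csikv\'ari \cite{csi-lmc} obtained a version for matchings of every size, and so settled the Lower Matching Conjecture of \cite{fkm}. The main theorem of Lelarge \cite{lel} contains both results. It bounds every subpermanent sum of a non-negative matrix from below, and shows that the Bethe approximation in this bound is asymptotically exact along a sequence of $2$-lifts.

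We reprove Lelarge's theorem in full. Apart from calculus, we take only two classical facts for granted: the linear description of the bipartite matching polytope, and Newton's inequalities. The argument also gives an explicit error term, valid for every lift and independent of the weights.

Section \ref{sec:results} contains the statements. Section \ref{sec:ideas} explains the idea and compares it with earlier work. The proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:results}

\subsection{Lower bounds for matchings of a given size}

Throughout, $G=(V,E)$ is a finite bipartite multigraph with positive edge weights $\theta_e$. We assume $E\neq\emptyset$, the other case being trivial. We write $v(G)=|V|$, $\partial v$ for the set of edges at $v$, and $\nu(G)$ for the largest size of a matching. The weight of a matching is the product of its edge weights. Let $m_k(G)$ be the total weight of the matchings of size $k$, and let
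\[
P_G(z)=\sum_{k=0}^{\nu(G)}m_k(G)z^k .
\]
For $\bx\in\RR^E$ put $q_v(\bx)=1-\sum_{e\in\partial v}x_e$. Since $G$ is bipartite, the convex hull of the incidence vectors of its matchings is \cite[Chapter 18]{schbook}
\[
M(G)=\{\bx\in\RR^E:\ x_e\geq0 \text{ for all } e,\ \ q_v(\bx)\geq 0\text{ for all } v\}.
\]
Its interior $M^\circ(G)$ is given by the strict inequalities. Let $M_k(G)$ be the set of $\bx\in M(G)$ with $\sum_e x_e=k$. The Bethe entropy is the continuous function on $M(G)$ given by
\[
S^B_G(\bx)=\sum_{e\in E}\big(-x_e\ln x_e+(1-x_e)\ln(1-x_e)\big)-\sum_{v\in V}q_v(\bx)\ln q_v(\bx),
\]
with $0\ln0=0$. For $z>0$ we set
\[
\Phi^B_G(\bx,z)=\sum_{e\in E}x_e\ln(z\theta_e)+S^B_G(\bx),
\qquad
\Phi^*_G(z)=\max_{\bx\in M(G)}\Phi^B_G(\bx,z).
\]
Finally, $b_{\nu,k}=\binom{\nu}{k}(k/\nu)^k(1-k/\nu)^{\nu-k}$, with $b_{\nu,0}=b_{\nu,\nu}=1$.

\begin{definition}
An $n$-lift of $G$ is obtained by replacing each vertex by $n$ copies, and each edge $e=uv$ by a perfect matching between the copies of $u$ and the copies of $v$. The edges of this perfect matching form the fibre of $e$, and each has weight $\theta_e$.
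\end{definition}

\begin{theorem}[Lelarge \cite{lel}]\label{th:main}
Let $G$ be a weighted bipartite multigraph and $\nu=\nu(G)$.
\begin{itemize}
\item[(a)] For every $z>0$, we have $\ln P_G(z)\geq\Phi^*_G(z)$.
\item[(b)] For $0\leq k\leq\nu$, we have
\[
m_k(G)\geq b_{\nu,k}\exp\Big(\max_{\bx\in M_k(G)}\Phi^B_G(\bx,1)\Big).
\]
\item[(c)] There are graphs $G_0=G,G_1,G_2,\dots$, each a $2$-lift of the preceding one, such that for every $z>0$,
\[
\lim_{\ell\to\infty}2^{-\ell}\ln P_{G_\ell}(z)=\Phi^*_G(z).
\]
\end{itemize}
\end{theorem}

With all weights equal to $1$, this is \cite[Theorem 3]{lel}.

\subsection{Lower bounds for permanents}

The matrix form \cite[Theorem 4]{lel} is Theorem \ref{th:main} in other notation. Given a non-negative $n\times n$ matrix $A$, let $G$ have a vertex for each row and each column, and an edge $ij$ of weight $a_{i,j}$ whenever $a_{i,j}>0$. Then $m_k(G)$ is the sum $\per_k(A)$ of the permanents of the $k\times k$ submatrices of $A$, and $\nu(G)$ is the largest $k$ with $\per_k(A)>0$.

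For a substochastic matrix $\bx$, the function $S^B(A,\bx)$ of \cite{lel} equals $\Phi^B_G(\bx,1)$ if $\bx$ vanishes wherever $A$ does, and $-\infty$ otherwise. The $2$-lifts of $A$ are the $2n\times2n$ matrices of the $2$-lifts of $G$. So (b) and (c) read
\begin{align*}
\per_k(A)&\geq b_{\nu,k}\exp\Big(\max_{\bx:\ \sum x_{i,j}=k}S^B(A,\bx)\Big),\\
\lim_{\ell\to\infty}2^{-\ell}\ln\sum_k\per_k(A_\ell)z^k&=\max_{\bx}\Big\{\sum_{i,j}x_{i,j}\ln z+S^B(A,\bx)\Big\},
\end{align*}
where the maxima are over substochastic matrices, $A_0=A$, and $A_\ell$ is a $2$-lift of $A_{\ell-1}$. The case $k=n$ gives Theorem \ref{th:sg}.

\subsection{Matchings in arbitrary and random lifts}

Let $\kappa(G)$ be the largest number of vertex-disjoint cycles in $G$, where two parallel edges form a cycle of length $2$. Parts (a) and (c) both come from the following estimate.

\begin{theorem}\label{th:two}
For every $n\geq1$, every $n$-lift $G'$ of $G$ and every $z>0$,
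\[
0\ \leq\ \frac1n\ln P_{G'}(z)-\Phi^*_G(z)\ \leq\ \pi\sqrt{\frac{v(G)\,\kappa(G')}{2n}} .
\]
\end{theorem}

In particular, the convergence in (c) will be uniform in $z$. We also recover the bipartite case of \cite[Theorem 5]{lel}, a separate result that is not needed for Theorem \ref{th:main}. Let $L_n$ be the $n$-lift of $G$ whose fibres are independent uniform perfect matchings.

\begin{corollary}\label{cor:rl}
Let $\nu=\nu(G)$. Then $\nu(L_n)=n\nu$ and, almost surely,
\[
\sup_{z>0}\Big|\frac1n\ln P_{L_n}(z)-\Phi^*_G(z)\Big|\to0,
\qquad
\frac1n\ln m_{n\nu}(L_n)\to\max_{\bx\in M_\nu(G)}\Phi^B_G(\bx,1).
\]
\end{corollary}

\section{Main ideas of the proof and related work}\label{sec:ideas}

For $\bx\in M^\circ(G)$, choose edge activities $\lambda_e$ so that the random matching with these activities has edge marginals $\bx$. Let $H_G(\bx)$ be its entropy. For $e=uv$,
\[
\frac{\partial}{\partial x_e}\big(H_G-S^B_G\big)=\ln\frac{x_e(1-x_e)}{\lambda_e\,q_u(\bx)q_v(\bx)} .
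\]
After division by $\lambda_e$, the numerator and the denominator are the probabilities of two events for a pair of independent matchings. A switching maps the second event into the first. It misses only the pairs in which $e$ closes an alternating path into a cycle. So the derivative is non-negative, and it is small on average when there are few disjoint cycles. Both entropies vanish at the origin, and we integrate from there to $\bx$.

\subsection{Covers and stable polynomials}

The proof in \cite{lel} follows \cite{csi-lmc} in showing that $2$-lifts do not increase the normalized partition function. It then passes to the universal cover by local weak convergence. To evaluate the limit, it proves that the local recursions have a unique fixed point on finite graphs and on infinite trees, and identifies this fixed point with the maximizer of $\Phi^B_G$. We need none of these steps. We keep only Linial's construction of $2$-lifts of large girth, and only for sharpness. The concavity of the Bethe entropy, due to Vontobel \cite{von}, comes out as a consequence of our estimate.

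Stable polynomials give another route to the lower bounds. Anari and Oveis Gharan \cite{aog} prove Schrijver's inequality this way, the theorem of Straszak and Vishnoi \cite{sv} contains (a), and Gurvits and Leake \cite{gl} recover Csikv\'ari's bound. These proofs combine the closure properties of real stable polynomials with an induction on capacities, and they do not give (c). Here a single identity does the work for (a) and (c).

To pass from (a) to (b) we use, as in \cite{lel}, that $P_G$ has real zeros \cite{hl}; the short proof is included. In place of Hoeffding's theorem we use the log-concavity argument of Br\"and\'en, Leake and Pak \cite{blp}.

\subsection{Correlation inequalities}

The identity in Lemma \ref{lem:switch} is a probabilistic form of the path identity of Heilmann and Lieb \cite{hl}. The closest precedent for our argument is Csikv\'ari's paper \cite{csi-vt}. For a vertex-transitive bipartite graph with a single activity, he uses that identity to show that the gap between the two entropies increases with the density.

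Dong and Jain \cite{dj-approx} replace this symmetry by vertex activities, chosen so that every vertex is covered with the same probability $t$. They use the weaker inequality $x_e\geq\lambda_eq_uq_v$ and integrate in $t$ to approximate the permanent. Kudria, Luo and Majid \cite{klm} use the same inequality, with optimized edge weights, for the same purpose.

What we add is to prescribe all the edge marginals, which turns the exact identity into a comparison of gradients on any bipartite graph, and to bound its remainder by $\kappa(G)$. For the permanent of a matrix whose graph has large girth, a better upper bound than ours, in fact the optimal one, is proved in \cite{dj-girth} by a longer entropy argument.

\section{Proofs}\label{sec:proofs}

\subsection{The monomer-dimer model}

For $\bh\in\RR^E$ and a matching $M$, put $\bh(M)=\sum_{e\in M}h_e$ and
\[
Z(\bh)=\sum_M\exp\bh(M),\qquad \mu_\bh(M)=\frac{\exp\bh(M)}{Z(\bh)} .
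\]
Let $\bp(\bh)\in M^\circ(G)$ be the vector of edge marginals of $\mu_\bh$. A vertex $v$ is left uncovered with probability $q_v(\bp(\bh))$. For $\bx\in M^\circ(G)$ define
\[
H_G(\bx)=\inf_{\bh\in\RR^E}\{\ln Z(\bh)-\bh\cdot\bx\}.
\]
As an infimum of affine functions, $H_G$ is concave. The next lemma is the standard duality for exponential families; see \cite{wj}.

\begin{lemma}\label{lem:dual}
For $\bx\in M^\circ(G)$, the infimum is attained at the unique $\bh=\bh(\bx)$ with $\bp(\bh)=\bx$. The function $H_G$ is smooth, $\nabla H_G(\bx)=-\bh(\bx)$, and $H_G(t\bx)\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The gradient of $\ln Z$ is $\bp$. Its Hessian is the covariance matrix of the incidence vector of $M$, which is positive definite because the empty matching and all single edges have positive probability. If $M(G)$ contains the ball of radius $\delta$ around $\bx$, then
\[
\ln Z(\bh)\geq\max_M\bh(M)=\max_{\by\in M(G)}\bh\cdot\by\geq\bh\cdot\bx+\delta\|\bh\|.
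\]
So $\ln Z(\bh)-\bh\cdot\bx$ is strictly convex and tends to infinity, which gives the first claim. By the inverse function theorem $\bh(\bx)$ is smooth, and the chain rule gives $\nabla H_G=-\bh$. Lastly, $H_G(t\bx)$ is the Shannon entropy of $\mu_{\bh(t\bx)}$, and this law gives mass at least $1-t\sum_ex_e$ to the empty matching.
\end{proof}

It follows that, for every $\bh$,
\begin{equation}\label{eq:var}
\ln Z(\bh)=\max_{\bx\in M^\circ(G)}\{\bh\cdot\bx+H_G(\bx)\}.
\end{equation}
Indeed, the inequality $\geq$ holds by the definition of $H_G$, and $\bx=\bp(\bh)$ gives equality.

\subsection{Switching along a path}

\begin{lemma}\label{lem:switch}
Fix $\bh$, and write $\bp=\bp(\bh)$ and $q_v=q_v(\bp)$. There are numbers $r_e\geq0$ such that, for every edge $e=uv$,
\begin{equation}\label{eq:switch}
p_e(1-p_e)=\exp(h_e)\,(q_uq_v+r_e),
\end{equation}
and $\sum_ex_er_e\leq\kappa(G)$ for every $\bx\in M(G)$.
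\end{lemma}

\begin{proof}
Let $M,M'$ be independent with law $\mu_\bh$, and consider the events
\[
\cA=\{M\text{ misses }u\text{ and }v,\ e\notin M'\},\qquad
\cB=\{M\text{ misses }u,\ M'\text{ misses }v\}.
\]
Deleting $e$ is a bijection from the matchings that contain $e$ to those that miss $u$ and $v$. Hence $\PP(\cA)=\exp(-h_e)\,p_e(1-p_e)$. Also $\PP(\cB)=q_uq_v$.

On either event, $u$ and $v$ have degree at most one in the graph $(V,M\triangle M')$. The component $\Gamma$ of $v$ is therefore an alternating path starting at $v$, possibly without edges, and it can contain $u$ only as its other end. On $\cB$ it does not contain $u$. Otherwise it would start with an edge of $M$ and end with an edge of $M'$, so it would have even length, whereas $u$ and $v$ lie on opposite sides of $G$. Note also that $e\notin M'$ on $\cB$.

Let $\cC_e=\cA\cap\{u\in\Gamma\}$. Exchanging the edges of $M$ and $M'$ along $\Gamma$ is an involution that preserves $\Gamma$ and the probability of the pair. It interchanges the conditions ``$M$ misses $v$'' and ``$M'$ misses $v$''. When $u\notin\Gamma$, it affects neither $u$ nor $e$. So it is a bijection between $\cB$ and $\cA\setminus\cC_e$, and \eqref{eq:switch} holds with $r_e=\PP(\cC_e)$.

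Now fix $(M,M')$. If $\cC_e$ occurs, then $e$ joins the two ends of a path component of $M\triangle M'$ and closes it into a cycle. The components are vertex-disjoint, so at most $\kappa(G)$ of them arise in this way. The edges that close a given component share a vertex, so their values $x_e$ sum to at most $1$. Thus $\sum_ex_e\mathbf 1_{\cC_e}\leq\kappa(G)$, and we take expectations.
\end{proof}

\subsection{Integrating along a ray}

\begin{proposition}\label{prop:ent}
For every $\bx\in M^\circ(G)$,
\[
0\leq H_G(\bx)-S^B_G(\bx)\leq\pi\sqrt{\nu(G)\kappa(G)} .
\]
\end{proposition}

\begin{proof}
For $e=uv$, direct differentiation gives
\begin{equation}\label{eq:grad}
\frac{\partial S^B_G}{\partial x_e}(\bx)=\ln\frac{q_u(\bx)q_v(\bx)}{x_e(1-x_e)} .
\end{equation}
For $0<t\leq1$, let $r_e(t)$ be given by Lemma \ref{lem:switch} at $\bh(t\bx)$, where the marginals are $t\bx$. By Lemma \ref{lem:dual}, \eqref{eq:switch} and \eqref{eq:grad}, the partial derivative of $H_G-S^B_G$ at $t\bx$ in the direction $e$ is $\ln\big(1+r_e(t)/(q_u(t\bx)q_v(t\bx))\big)$. Both entropies tend to $0$ as $t\downarrow0$, so
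\begin{equation}\label{eq:int}
H_G(\bx)-S^B_G(\bx)=\int_0^1\sum_{e=uv\in E}x_e\ln\Big(1+\frac{r_e(t)}{q_u(t\bx)q_v(t\bx)}\Big)\,dt\ \geq\ 0 .
\end{equation}

For the upper bound, write $\nu=\nu(G)$ and $\kappa=\kappa(G)$. We have $q_v(t\bx)\geq1-t$, $\sum_ex_e\leq\nu$ and $\sum_ex_er_e(t)\leq\kappa$. Apply Jensen's inequality to $y\mapsto\ln(1+y)$ with weights $x_e/\nu$, putting the remaining weight at $y=0$. It bounds the integrand by $\nu\ln\big(1+\kappa/(\nu(1-t)^2)\big)$. Since $\int_0^\infty\ln(1+a^2/s^2)\,ds=\pi a$ for $a\geq0$, the integral is at most $\nu\pi\sqrt{\kappa/\nu}$.
\end{proof}

Take $h_e=\ln(z\theta_e)$ in \eqref{eq:var}, so that $Z(\bh)=P_G(z)$. As $\Phi^B_G$ is continuous and $M^\circ(G)$ is dense in $M(G)$, Proposition \ref{prop:ent} gives
\begin{equation}\label{eq:sandwich}
\Phi^*_G(z)\ \leq\ \ln P_G(z)\ \leq\ \Phi^*_G(z)+\pi\sqrt{\nu(G)\kappa(G)} .
\end{equation}

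\subsection{Lifts}

The following argument is Linial's; see \cite{csi-lmc,lel}.

\begin{lemma}\label{lem:girth}
There are graphs $G_0=G,G_1,\dots$, each a $2$-lift of the preceding one, with $2^{-\ell}\kappa(G_\ell)\to0$.
\end{lemma}

\begin{proof}
Since $\kappa(G_\ell)\leq2^\ell v(G)/\mathrm{girth}(G_\ell)$, it suffices to make the girth tend to infinity. A cycle in a lift projects to a closed non-backtracking walk. So lifts of a forest are forests. If $G$ has finite girth $g$, its lifts have girth at least $g$, and their $g$-cycles project to $g$-cycles.

Suppose $G$ has $c>0$ cycles of length $g$. In a uniformly random $2$-lift, each of them gives two $g$-cycles with probability $1/2$, and none otherwise. The mean number of $g$-cycles is thus $c$. The lift made of two disjoint copies of $G$ has $2c$, so some $2$-lift has fewer than $c$. After at most $c$ such steps the girth has increased, and we repeat.
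\end{proof}

\begin{lemma}\label{lem:lift}
If $G'$ is an $n$-lift of $G$, then $\Phi^*_{G'}(z)=n\Phi^*_G(z)$.
\end{lemma}

\begin{proof}
For $\bx\in M^\circ(G)$, let $\bx^\uparrow\in M^\circ(G')$ take the value $x_e$ on the whole fibre of $e$. Then $S^B_{G'}(\bx^\uparrow)=nS^B_G(\bx)$ and $\Phi^B_{G'}(\bx^\uparrow,z)=n\Phi^B_G(\bx,z)$, which gives the inequality $\geq$.

Applying Proposition \ref{prop:ent} to the $2^\ell$-lifts $G_\ell$ of Lemma \ref{lem:girth}, we get
\[
S^B_G(\bx)=\lim_{\ell\to\infty}2^{-\ell}H_{G_\ell}(\bx^\uparrow).
\]
So $S^B_G$ is concave on $M^\circ(G)$, being a limit of concave functions. This holds for every bipartite graph, and in particular for $G'$.

Given $\by\in M^\circ(G')$, let $\bx\in M^\circ(G)$ be the vector of its averages over the fibres. By \eqref{eq:grad}, the gradient of $\Phi^B_{G'}(\cdot,z)$ at $\bx^\uparrow$ is constant on each fibre, so it is orthogonal to $\by-\bx^\uparrow$. Concavity then gives $\Phi^B_{G'}(\by,z)\leq\Phi^B_{G'}(\bx^\uparrow,z)\leq n\Phi^*_G(z)$.
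\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:two}}

Theorem \ref{th:two} is \eqref{eq:sandwich} applied to $G'$, together with Lemma \ref{lem:lift} and $\nu(G')\leq nv(G)/2$. Part (a) of Theorem \ref{th:main} is the left half of \eqref{eq:sandwich}. Part (c) follows from Theorem \ref{th:two} and Lemma \ref{lem:girth}.

For (b), note that if $\bx\in M_k(G)$, then (a) gives $P_G(z)/z^k\geq\exp\Phi^B_G(\bx,1)$ for every $z>0$. So it is enough to prove
\begin{equation}\label{eq:coef}
\inf_{z>0}\frac{P_G(z)}{z^k}\leq\frac{m_k(G)}{b_{\nu,k}} .
\end{equation}
For $k=0$ let $z\to0$, and for $k=\nu$ let $z\to\infty$. Assume now that $0<k<\nu$.

We recall from \cite{hl} why $P_G$ has only real zeros. Put $Q_G(s)=s^{v(G)}P_G(-s^{-2})$. Sorting the matchings by the edge at $v$ gives
\[
\frac{Q_G}{Q_{G-v}}=s-\sum_{e=uv\in\partial v}\theta_e\,\frac{Q_{G-v-u}}{Q_{G-v}} .
\]
The map $\zeta\mapsto-1/\zeta$ preserves the open upper half-plane. By induction on $v(G)$, for $s$ in this half-plane $Q_G(s)$ is non-zero and $Q_G(s)/Q_{G-v}(s)$ lies in it too. Every non-real number is $-s^{-2}$ for such an $s$, so it is not a zero of $P_G$.

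Newton's inequalities \cite[Section 2.22]{hlp} state that if a real polynomial $\sum_{j=0}^\nu\binom\nu ja_jz^j$ has only real zeros, then $a_j^2\geq a_{j-1}a_{j+1}$ for $0<j<\nu$. Apply them to the positive numbers $a_j=m_j(G)/\binom\nu j$. With $\rho=a_{k+1}/a_k$, we get $a_j\leq a_k\rho^{j-k}$ for all $j$, and so
\[
\frac{P_G(z)}{z^k}\leq a_k\,\frac{(1+\rho z)^\nu}{(\rho z)^k} .
\]
At $\rho z=k/(\nu-k)$ the right-hand side equals $m_k(G)/b_{\nu,k}$. This proves \eqref{eq:coef}, and Theorem \ref{th:main}. \qed

\subsection{Proof of Corollary \ref{cor:rl}}

Fix $g$ and $\varepsilon>0$. Let $X_n$ count the ordered pairs of vertex-disjoint cycles of length less than $g$ in $L_n$. Such a pair has $j$ vertices and $j$ edges for some $j<2g$. For each $j$ there are $O(n^j)$ candidates, each present with probability at most $(n-j)^{-j}$. Hence $\EE X_n=O(1)$, and by Markov's inequality $L_n$ has $\varepsilon n$ disjoint cycles of length less than $g$ with probability $O(n^{-2})$. By the Borel--Cantelli lemma, almost surely $\limsup\kappa(L_n)/n\leq\varepsilon+v(G)/g$. Thus $\kappa(L_n)/n\to0$ almost surely, and Theorem \ref{th:two} gives the first limit.

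A maximum matching of $G$ lifts to $L_n$, and the fibre averages of any matching of $L_n$ lie in $M(G)$. So $\nu(L_n)=n\nu$. As $z\to\infty$, we have $P_{L_n}(z)/z^{n\nu}\to m_{n\nu}(L_n)$ and, by compactness, $\Phi^*_G(z)-\nu\ln z\to\max_{\bx\in M_\nu(G)}\Phi^B_G(\bx,1)$. Since the first limit is uniform in $z$, the second follows. \qed

\end{document}
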